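\documentclass[a4paper]{jpconf}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title{Reaching exact molecular energies in VQE with a single unitary coupled cluster exponential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\section*{Introduction}
The electronic structure of molecules is a natural target for quantum simulation \cite{Feynman,Lloyd}. The Variational Quantum Eigensolver (VQE) approaches it by minimizing the energy over a family of trial states \cite{Peruzzo}, so its answer can only be as good as that family. The standard chemical choice is unitary coupled cluster (UCC), $e^{T-T^\dagger}\Phi_0$, where $\Phi_0$ is a Slater determinant and $T$ moves electrons from occupied to virtual orbitals \cite{Romero}. Anaya and Delgado \cite{Anaya} ran its singles and doubles version (UCCSD) for H$_2$, in a minimal basis at the equilibrium distance, and compared the result with exact diagonalization. This raises the question of whether UCC reaches the exact, or full configuration interaction (FCI), energy in other bases and for other molecules.

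For ordinary coupled cluster, $e^T\Phi_0$, exactness follows by solving a triangular system. The term $T^\dagger$ destroys that structure. The closest earlier work is by Evangelista, Chan and Scuseria \cite{ECS}. They proved that a different ansatz, a product with one exponential per excitation, represents every state for special orderings of its factors, while other orderings fail already for two electrons. For the conventional single exponential they gave numerical evidence, together with an argument that depends on an unproved hypothesis about its critical points. To our knowledge, it has remained open whether untruncated UCC always gives the FCI energy.

In this work we prove that it does. For any number of electrons, any finite basis and any reference determinant, the UCC states with real amplitudes contain an open dense subset of the real unit sphere. The infimum of the UCC energy is therefore the FCI energy (Theorem \ref{thm:all}). For two electrons, and so for H$_2$ in any basis and at any distance, UCCSD represents \emph{every} real state up to sign, with amplitudes of norm at most $\pi/\sqrt2$ (Theorem \ref{thm:two}). We also give consequences for circuits with two layers or with finitely many Trotter steps.

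The proof of Theorem \ref{thm:all} replaces the exponential by the Cayley transform, for which the amplitudes solve a linear system, and returns to the exponential through Kronecker's theorem. Both tools are classical. The former has been used to parameterize variational states \cite{Anders}. Andrzejewski et al \cite{Andrzejewski} use the dense torus orbits of a rationally independent spectrum to count the dimension of the set of states reached by static Hamiltonians. For UCC such independence cannot be taken for granted: with single excitations alone, the frequencies are sums and differences of a few numbers. Most of our work goes into proving it when all excitations are present.

\section{Dictionary of terms}
This section fixes the notation and collects three elementary facts.

\medskip\noindent\emph{Blocks.} We take finitely many spin orbitals, each occupied or virtual in $\Phi_0$. They form either one block, if all excitations are allowed, or two blocks of equal size (spin up and spin down), if the spin projection is to be conserved. All results hold in both settings.

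\medskip\noindent\emph{Excitations.} An excitation $\mu$ is a set of spin orbitals with as many occupied as virtual members in each block. Its rank is half its cardinality, and $n$ denotes the largest possible rank. Let $\tau_\mu$ be the product, in a fixed order, of the annihilation operators of its occupied members and the creation operators of its virtual members. The determinants $\Phi_\mu=\tau_\mu\Phi_0$, including $\Phi_\emptyset=\Phi_0$, are an orthonormal basis of the real FCI space. We write $D\ge2$ for its dimension and $S$ for its unit sphere. The anticommutation relations give
\begin{equation}\label{eq:tau}
\tau_\mu\Phi_\nu=\begin{cases}\pm\Phi_{\mu\cup\nu}&\mu\cap\nu=\emptyset,\\ 0&\text{otherwise,}\end{cases}
\qquad
\tau_\mu^\dagger\Phi_\nu=\begin{cases}\pm\Phi_{\nu\setminus\mu}&\mu\subseteq\nu,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
From $p$ occupied and $q$ virtual orbitals of one block we can form $\sum_j\binom pj\binom qj=\binom{p+q}{p}$ excitations. Let $d(\mu)$ be the number of excitations disjoint from $\mu$, counting the empty one.

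\medskip\noindent\emph{Ansatz.} For $\mu\ne\emptyset$ put $\kappa_\mu=\tau_\mu-\tau_\mu^\dagger$. For amplitudes $t\in\R^{D-1}$, with Euclidean norm $\|t\|$, define
\[
A(t)=\sum_{\mu\neq\emptyset}t_\mu\kappa_\mu,\qquad M(t)=\ii A(t),\qquad \psi(t)=e^{A(t)}\Phi_0\in S .
\]
The matrix $A$ is real and antisymmetric. Thus $M$ is Hermitian on the complexified space, and complex conjugation exchanges its spectral projectors $P_\omega$ and $P_{-\omega}$. Since $\kappa_\mu\Phi_0=\Phi_\mu$, the derivative of $\psi:\R^{D-1}\to S$ at $t=0$ is invertible.

\medskip\noindent\emph{Facts.} By \eqref{eq:tau}, $\kappa_\mu$ acts as a quarter turn on the plane spanned by $\Phi_\rho$ and $\Phi_{\rho\cup\mu}$, for each $\rho$ disjoint from $\mu$. It annihilates all other determinants.
\begin{itemize}
\item[(F1)] The nonzero eigenvalues of $\ii\kappa_\mu$ are $\pm1$, each with multiplicity $d(\mu)$.
\item[(F2)] If $\mu\cap\mu'=\emptyset$, then $\ii\kappa_\mu$ and $\ii\kappa_{\mu'}$ commute, being even operators on disjoint orbitals. Each of the four joint eigenvalues $(\pm1,\pm1)$ has multiplicity $d(\mu\cup\mu')$. The eigenvectors are $(1\pm\ii\tau_\mu)(1\pm\ii\tau_{\mu'})\Phi_\rho$ with $\rho$ disjoint from $\mu\cup\mu'$.
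\item[(F3)] An excitation has rank $n$ exactly when, in each block, it contains all occupied or all virtual orbitals. In that case $d(\mu)=1$, so $\kappa_\mu$ is a matrix of rank two. Otherwise $\mu$ is disjoint from some single excitation, and $d(\mu)\ge2$.
\end{itemize}

\section{Functions}
The proof is divided into stages, each devoted to one function of the amplitudes.

\bigskip\noindent 1) \emph{The Green function}, which selects the part of the spectrum that acts on the reference. The polynomial $\chi(z,t)=\det(z-M(t))$ is real, homogeneous and monic in $z$. Its irreducible factors in $\R[z,t]$ are homogeneous, and we take them monic in $z$. By Gauss's lemma they remain irreducible over the field $\R(t)$. By Cramer's rule,
\[
G(z,t)=\langle\Phi_0,(z-M(t))^{-1}\Phi_0\rangle=\sum_\omega\frac{\|P_\omega\Phi_0\|^2}{z-\omega}
\]
is a principal minor of $z-M(t)$ divided by $\chi$. Write it as $g_0/g$ in lowest terms, with $g_0$ and $g$ monic in $z$. We call an irreducible factor of $\chi$ \emph{visible} if it divides $g$.

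We call $t$ \emph{generic} if two nonzero polynomials do not vanish there: the resultant in $z$ of $g_0$ and $g$, and the discriminant in $z$ of the product of the distinct irreducible factors of $\chi$. The generic points form an open set of full measure. At such a point every eigenvalue $\omega$ is a simple root of exactly one irreducible factor, and its multiplicity is the exponent of that factor in $\chi$. Moreover, $P_\omega\Phi_0\ne0$ if and only if the factor is visible.

If a visible factor is independent of many amplitudes, its roots must lie far from the top of the spectrum.

\begin{lemma}\label{lem:count}
Let $\F$ be a family of $h$ nonempty excitations, no two of them disjoint. Let $f$ be a visible factor that does not depend on $t_\nu$ for any $\nu\in\F$. Then for every $t$ and every root $\omega$ of $f(\cdot,t)$, at least $h/2+1$ eigenvalues of $M(t)$, counted with multiplicity, are $\ge\omega$.
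\end{lemma}

\begin{proof}
The largest root of $f$ and the ordered eigenvalues of $M$ are continuous in $t$, so we may assume that $t$ is generic. Put $P=P_\omega$, $P'=1-P$ and $v=P\Phi_0$. Since $f$ is visible, $\langle\Phi_0,v\rangle\neq0$.

Let $B=\ii\sum_{\nu\in\F}\beta_\nu\kappa_\nu$ with real $\beta_\nu$. For small real $s$ the point $t+s\beta$ is generic and $f$ is unchanged. Hence $\omega$ is an eigenvalue of $M+sB$ whose multiplicity is still the rank of $P$. The Schur complement of $\omega-M-sB$ on the range of $P$ must therefore vanish:
\[
sPBP+s^2PBP'\,\bigl[P'(\omega-M-sB)P'\bigr]^{-1}P'BP=0,
\]
where the inverse is taken on the range of $P'$. Applied to $v$, the terms of order $s$ and $s^2$ give
\begin{equation}\label{eq:null}
PBv=0,\qquad \sum_{\lambda\neq\omega}\frac{\|P_\lambda Bv\|^2}{\omega-\lambda}=0 .
\end{equation}

Suppose $\beta\ne0$, and choose $\nu$ of least rank with $\beta_\nu\neq0$. Every $\rho\in\F$ meets $\nu$, so $\tau_\rho\Phi_\nu=0$. Also $\tau_\rho^\dagger\Phi_\nu=0$ unless $\rho\subseteq\nu$, which for $\beta_\rho\ne0$ forces $\rho=\nu$. Therefore
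\[
\langle\Phi_\nu,Bv\rangle=\ii\beta_\nu\langle\Phi_0,v\rangle\neq0 .
\]
So $Bv\ne0$, and \eqref{eq:null} then requires $P_\lambda Bv\neq0$ for some $\lambda>\omega$. The real-linear map $\beta\mapsto\sum_{\lambda>\omega}P_\lambda Bv$ is thus injective on $\R^h$. Consequently the eigenvectors with $\lambda>\omega$ span a complex space of dimension at least $h/2$. The eigenvalue $\omega$ itself supplies one more.
\end{proof}

\begin{lemma}\label{lem:top}
Every visible factor $f\ne z$ depends on some amplitude of rank $n$.
\end{lemma}

\begin{proof}
Being homogeneous, irreducible and different from $z$, the factor $f$ depends on some amplitude. Let $k$ be the largest rank of such an amplitude, and suppose $k<n$. Take any $\mu$ of rank $k$ such that $f$ depends on $t_\mu$, and any single excitation $\mu'$ disjoint from $\mu$, which exists by (F3). Put $d=d(\mu)\ge2$ and $d'=d(\mu\cup\mu')\geq1$.

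We first find a root of $f$ near the top of the spectrum. Let $e_\mu$ be the coordinate vector of $t_\mu$. For a suitable $t$, some coefficient of $f(\cdot,t+se_\mu)$ is unbounded as $s\to+\infty$, and hence so is some root $z_s$. By Weyl's inequality and (F1), $z_s$ lies within $\|M(t)\|$ of $0$, $s$ or $-s$. Along a subsequence $z_s/s$ therefore tends to $1$ or $-1$. By homogeneity, this limit is a root of $f(\cdot,e_\mu)$.

Now set all amplitudes except $t_\mu$ and $t_{\mu'}$ to zero. By (F2), $\chi$ becomes a product of linear forms $z-\epsilon t_\mu-\epsilon't_{\mu'}$ with $\epsilon,\epsilon'\in\{0,\pm1\}$. So does $f$, and we have just shown that one of its linear factors has $\epsilon\ne0$. For this factor choose $t_\mu=\epsilon$ and $t_{\mu'}=\pm\frac12$, with $\epsilon't_{\mu'}\ge0$. At that point $f$ has a root $\ge1$. By (F1) and (F2), exactly $d-d'$ eigenvalues of $M$ are $\ge1$. Hence every family $\F$ as in Lemma \ref{lem:count} satisfies
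\begin{equation}\label{eq:delta}
\Delta:=h-2(d-d'-1)\le0 .
\end{equation}
We now choose $\mu$, $\mu'$ and $\F$ so that $\Delta>0$.

\smallskip\noindent\emph{Case A: $\mu$ can be chosen so that it meets some block without containing it.} Let this block have $p$ occupied and $q$ virtual orbitals outside $\mu$. What follows is a count of sets, and it is unchanged if the labels occupied and virtual are exchanged within the block. We may therefore assume $q\ge p$, and so $q\ge1$.

Fix a virtual orbital $b\in\mu$ in this block. Let $\F$ consist of the excitations of rank greater than $k$ that contain $\mu\setminus\{b\}$. They intersect pairwise, and $f$ does not depend on their amplitudes. Exactly $d-1$ of them contain $b$. The excitations of any rank that contain $\mu\setminus\{b\}$ but not $b$ number
\[
\frac{d}{\binom{p+q}{p}}\sum_j\binom pj\binom q{j+1}=\frac{d}{\binom{p+q}{p}}\binom{p+q}{p+1}=\frac{dq}{p+1}.
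\]
Of these, $q$ have rank $k$ and the rest have larger rank. Thus $h=d-1+dq/(p+1)-q$, and
\[
\Delta=2d'+1-q+\frac{d\,(q-p-1)}{p+1}.
\]
If $p\ge1$, we take $\mu'$ in the same block. There are three possibilities.
\begin{itemize}
\item If $p=0$, then $\Delta=2d'+(d-1)(q-1)>0$.
\item If $q>p\ge1$, then $d\ge\binom{p+q}p\ge p+1$ and $d'\ge\binom{p+q-2}{p-1}\ge p$. Hence $\Delta\ge2d'-p>0$.
\item If $q=p\ge1$, then $d'/d=\binom{2p-2}{p-1}/\binom{2p}{p}=p/(4p-2)$, so
\[
\Delta=d\,\frac{p^2-p+1}{2p^2+p-1}+1-p\ \ge\ \frac d3+1-p>0 .
\]
The first inequality is equivalent to $(p-2)^2\ge0$. The second follows from $d\ge\binom{2p}p\ge1+p^2>3(p-1)$.
\end{itemize}

\noindent\emph{Case B: every excitation of rank $k$ on whose amplitude $f$ depends is a union of whole blocks.} Since $k<n$, there are two blocks and $\mu$ is one of them, with $k$ occupied and $k$ virtual orbitals.

If $k=1$, the other block also has two orbitals, so $d=2$ and $d'=1$. The family consisting of the unique double excitation gives $\Delta=1$.

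If $k\ge2$, fix an occupied orbital of $\mu$. Let $\F$ consist of the excitations that contain it, have rank at least $k-1$ in the block $\mu$, and have rank at least $1$ in the other block. Their total rank is at least $k$, and those of rank exactly $k$ are not unions of whole blocks. So $f$ does not depend on their amplitudes. Their number is $h=(1+k(k-1))(d-1)\ge3(d-1)$, which gives $\Delta>0$.

Each case contradicts \eqref{eq:delta}. Therefore $k=n$.
\end{proof}

\bigskip\noindent 2) \emph{The frequencies} $\omega_1(t),\dots,\omega_r(t)$, defined as the distinct positive eigenvalues $\omega$ of $M(t)$ with $P_\omega\Phi_0\neq0$. A large amplitude of rank $n$ sends only one pair of eigenvalues to infinity, so that pair cannot enter a linear relation. Lemma \ref{lem:top} lets us transfer this property to every frequency.

\begin{lemma}\label{lem:indep}
For almost every $t$, the frequencies are linearly independent over $\Q$.
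\end{lemma}

\begin{proof}
Cover the generic set by countably many open balls contained in it, and fix one. On this ball the distinct eigenvalues of $M$ are real analytic functions that never meet. Since the spectrum is symmetric, each has constant sign or vanishes identically. The frequencies are the positive ones among the roots of visible factors. A nonzero analytic function vanishes only on a null set, and there are countably many rational vectors. It is therefore enough to exclude an identity
\begin{equation}\label{eq:rel}
m_1\omega_1+\dots+m_r\omega_r\equiv0,\qquad m_j\in\Q,
\end{equation}
in which, after relabelling, $m_1\neq0$.

Inside the fraction field of the analytic functions on the ball, the eigenvalues generate a splitting field $L$ of $\chi$ over $\R(t)$. Let $f\neq z$ be the visible factor with root $\omega_1$. By Lemma \ref{lem:top} it depends on some $t_\mu$ of rank $n$. For nonzero polynomials $u(t)$ put $|u|_\mu=2^{\deg u}$, with the degree taken in $t_\mu$. This defines a non-Archimedean absolute value on $\R(t)$, which extends to the finite extension $L$ \cite{Lang}. By Gauss's lemma, a monic polynomial with roots $z_j\in L$, listed with multiplicity, satisfies
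\begin{equation}\label{eq:gauss}
\prod_j\max(1,|z_j|_\mu)=\text{the largest absolute value of its coefficients}.
\end{equation}

By (F3), $\chi$ has degree at most two in $t_\mu$, so for $\chi$ this product is at most $4$. The sum of the squares of its roots is $\mathrm{tr}\,M^2$, which has degree exactly two in $t_\mu$. Hence some root $z_*$ has $|z_*|_\mu\ge2$. Since $-z_*$ is also a root, we conclude that $|z_*|_\mu=2$ and that all roots other than $\pm z_*$ have absolute value at most $1$.

Because $f$ depends on $t_\mu$, equation \eqref{eq:gauss} shows that it has a root of absolute value greater than $1$. Changing the sign of $z_*$ if needed, this root is $z_*$. As $f$ is irreducible, some automorphism $\gamma$ of $L$ over $\R(t)$ sends $\omega_1$ to $z_*$. For $j\ne1$ we have $\omega_j\neq\pm\omega_1$, so $\gamma\omega_j$ is a root of $\chi$ different from $\pm z_*$. After applying $\gamma$ to \eqref{eq:rel}, the first term has absolute value $2$ and all others have absolute value at most $1$. Such a sum cannot vanish.
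\end{proof}

\bigskip\noindent 3) \emph{The Cayley state} $C(t)=(1-A(t))^{-1}(1+A(t))\Phi_0$, a continuous function from $\R^{D-1}$ to $S$.

\begin{lemma}\label{lem:cayley}
The image of $C$ is dense in $S$.
\end{lemma}

\begin{proof}
Let $\Psi\in S$ with $\Psi\ne-\Phi_0$. The equation $C(t)=\Psi$ is equivalent to
\begin{equation}\label{eq:linear}
A(t)(\Psi+\Phi_0)=\Psi-\Phi_0 ,
\end{equation}
which is linear in $t$. Both sides are orthogonal to $\Psi+\Phi_0$, and this vector has a nonzero component along $\Phi_0$. So \eqref{eq:linear} holds as soon as its components along the $\Phi_\mu$ with $\mu\neq\emptyset$ hold. These form a square system with matrix $\langle\Phi_\mu,\kappa_\nu(\Psi+\Phi_0)\rangle$. Its determinant is a polynomial in $\Psi$ that equals $2^{D-1}$ at $\Psi=\Phi_0$. It is therefore nonzero on a dense subset of the connected analytic manifold $S$.
\end{proof}

\bigskip\noindent 4) \emph{The overlap with the reference}, which controls the size of the amplitudes when there are two electrons.

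\begin{lemma}\label{lem:overlap}
For two electrons and $\|t\|\le\pi/\sqrt2$, we have $\langle\Phi_0,\psi(t)\rangle\le\cos^2(\|t\|/\sqrt2)$.
\end{lemma}

\begin{proof}
Let $s=\|t\|>0$ and write $A(t/s)=T-T^\dagger$. Split $T=T_1+T_2$ into singles and doubles. If $1$ and $2$ are the occupied orbitals, then $T_1=a^\dagger(u)a_1+a^\dagger(w)a_2$, where $u$ and $w$ are real combinations of virtual orbitals. Put $\sigma=\|u\|^2+\|w\|^2$, so that $\|T_2\Phi_0\|^2=1-\sigma$. Then
\[
(T-T^\dagger)^2\Phi_0=-\Phi_0-T_1^\dagger T_2\Phi_0+T_1^2\Phi_0 ,
\]
and these three terms are orthogonal. The last has norm at most $2\|u\|\|w\|\le\sigma$. The vector $T_1^\dagger T_2\Phi_0$ is the orthogonal sum of $a_1^\dagger a(u)T_2\Phi_0$ and $a_2^\dagger a(w)T_2\Phi_0$, so its squared norm is at most $\sigma(1-\sigma)$. The spectral weights $p_\omega=\|P_\omega\Phi_0\|^2$ of $M(t/s)$ therefore satisfy
\[
\sum_\omega p_\omega\omega^2=1,\qquad \sum_\omega p_\omega\omega^4\le1+\sigma(1-\sigma)+\sigma^2\le2 .
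\]

For $y\ge0$ let
\[
\varphi(y)=\frac{1-\cos(s\sqrt y)}{y}=\frac{s^2}{2}\prod_{j\ge1}\Bigl(1-\frac{s^2y}{4\pi^2j^2}\Bigr)^2 .
\]
On $[0,4\pi^2/s^2]$ each factor is nonnegative, nonincreasing and convex, and hence so is $\varphi$. This interval contains $y=2$, and $\varphi$ vanishes at its right end. Let $\varphi_0$ equal $\varphi$ on the interval and $0$ beyond it. Then $\varphi_0\le\varphi$, and $\varphi_0$ is convex and nonincreasing on $[0,\infty)$. Jensen's inequality for the probabilities $p_\omega\omega^2$ gives
\[
1-\langle\Phi_0,\psi(t)\rangle=\sum_\omega p_\omega\omega^2\varphi(\omega^2)\ge\varphi_0\Bigl(\sum_\omega p_\omega\omega^4\Bigr)\ge\varphi(2)=\sin^2(s/\sqrt2).\qedhere
\]
\end{proof}

\section{Exactness of the VQE ansatz for a single point calculation}
We now assemble the stages. Fix a molecule, a geometry and a basis of real orbitals. The Hamiltonian is then a real symmetric matrix $H$ on the FCI space, and we call its lowest eigenvalue $E_{\rm FCI}$. No other property of $H$ is used. In particular, the ground state may be degenerate or orthogonal to the reference.

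\begin{theorem}\label{thm:all}
For any numbers of electrons and orbitals, the set $\{\psi(t):t\in\R^{D-1}\}$ contains an open dense subset of $S$. Consequently, for every real symmetric $H$,
\[
\inf_t\,\langle\psi(t),H\psi(t)\rangle=E_{\rm FCI}.
\]
\end{theorem}

\begin{proof}
In terms of the spectral projectors of $M(t)$, for real $s$,
\[
\psi(st)=\sum_\omega e^{-\ii s\omega}P_\omega\Phi_0,\qquad C(t)=\sum_\omega e^{-2\ii\arctan\omega}P_\omega\Phi_0 .
\]
Only $\omega=0$ and $\omega=\pm\omega_j(t)$ can contribute. Kronecker's theorem \cite{HW} states that if $\omega_1,\dots,\omega_r$ are linearly independent over $\Q$, then the line $s\mapsto(s\omega_1,\dots,s\omega_r)$ is dense in $(\R/2\pi\mathbb{Z})^r$. By Lemma \ref{lem:indep}, for almost every $t$ we can therefore bring all the $s\omega_j$ at once arbitrarily close to $2\arctan\omega_j$ modulo $2\pi$. Both phases are odd in $\omega$, so the remaining terms match as well. Thus $C(t)$ lies in the closure of the image of $\psi$ for almost every $t$, and by continuity for every $t$. By Lemma \ref{lem:cayley}, the image of $\psi$ is dense in $S$. The energy statement follows from the Rayleigh--Ritz principle.

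The Jacobian determinant of $\psi$ is analytic and nonzero at $t=0$. Hence $\psi$ is a local diffeomorphism on an open dense set of amplitudes. The image of that set is open in $S$. It is also dense in the image of $\psi$, and so in $S$.
\end{proof}

The ansatz has $D-1=\dim S$ parameters, the fewest with which a smooth family can cover an open set of states. A second layer, however weak, supplies any states that are missing.

\begin{corollary}
For every $\Psi\in S$ and $\varepsilon>0$ there are $t$ and $t'$ with $\|t\|<\varepsilon$ and $\Psi=e^{A(t')}e^{A(t)}\Phi_0$.
\end{corollary}

\begin{proof}
By the inverse function theorem, the states $\psi(t)$ with $\|t\|<\varepsilon$ include all points of $S$ within some distance $\delta>0$ of $\Phi_0$. Choose $t'$ with $\|\psi(t')-\Psi\|<\delta$. Then $e^{-A(t')}\Psi$ is such a point.
\end{proof}

Next we return to H$_2$. With two electrons there are only singles and doubles, so $\psi$ is the UCCSD state. Here one layer suffices for every state, with a bound independent of the basis.

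\begin{theorem}\label{thm:two}
Let there be two electrons and any number of orbitals. Let $\Psi\in S$, with its sign chosen so that $c_0=\langle\Phi_0,\Psi\rangle\ge0$. Then $\Psi=\psi(t)$ for some $t$ with
\[
\|t\|\le\sqrt2\,\arccos\sqrt{c_0}\le\pi/\sqrt2 .
\]
In particular, the UCCSD energy attains $E_{\rm FCI}$ in the ball $\|t\|\le\pi/\sqrt2$.
\end{theorem}

\begin{proof}
If $c_0=1$, take $t=0$. Otherwise put $R=\sqrt2\arccos\sqrt{c_0}$ and restrict $\psi$ to the ball $\|t\|\le R$. By Lemma \ref{lem:overlap}, the image of the boundary misses the connected open cap
\[
U=\{\Psi'\in S:\langle\Phi_0,\Psi'\rangle>\cos^2(R/\sqrt2)\}.
\]
The Brouwer degree of $\psi$ on the ball is therefore the same over all points of $U$ \cite{Degree}. By Lemma \ref{lem:overlap} again, the only preimage of $\Phi_0\in U$ in the ball is $t=0$, where the derivative is invertible. So the degree is $\pm1$, and the image of the ball contains $U$. Being compact, this image also contains the closure of $U$, and hence $\Psi$.
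\end{proof}

This bound is within a factor $\sqrt2$ of the best possible for every state. Indeed, the curve $s\mapsto\psi(st)$, $0\le s\le1$, has length $\|t\|$, so any representation has $\|t\|\ge\arccos c_0\ge\arccos\sqrt{c_0}$.

On a quantum computer, the exponential is usually implemented by $m$ Trotter steps that share the same amplitudes,
\[
\psi_m(t)=\Bigl(\prod_{\mu\ne\emptyset} e^{t_\mu\kappa_\mu/m}\Bigr)^m\Phi_0 .
\]

\begin{corollary}
Fix any ordering of the factors. For any number of electrons, the minimum over $t$ of the energy of $\psi_m(t)$ tends to $E_{\rm FCI}$ as $m\to\infty$. For two electrons, every $\Psi\in S$ with $c_0>0$ is exactly equal to $\psi_m(t)$ for some $\|t\|\le\pi/\sqrt2$ whenever $m>\pi^2(D-1)/(4c_0)$.
\end{corollary}

\begin{proof}
Anti-Hermitian matrices satisfy $\|\prod_je^{X_j}-e^{\sum_jX_j}\|\le\frac12\sum_{j<l}\|[X_j,X_l]\|$ \cite{Childs}. Since $\|\kappa_\mu\|=1$, this gives
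\[
\|\psi_m(t)-\psi(t)\|\le\frac1{2m}\Bigl(\sum_\mu|t_\mu|\Bigr)^2\le\frac{(D-1)\|t\|^2}{2m}.
\]
Together with Theorem \ref{thm:all}, this proves the first claim.

For the second, the error is less than $c_0\le 1$ throughout the ball of radius $\pi/\sqrt2$. Normalizing the segment from $\psi(t)$ to $\psi_m(t)$ therefore defines a homotopy of maps from this ball to $S$. On the boundary we have $\langle\Phi_0,\psi(t)\rangle\le0$ by Lemma \ref{lem:overlap}. There the angle between $\psi(t)$ and $\Psi$ is at least $\arcsin c_0$, so $\psi(t)$ is at distance at least $c_0$ from the half-line through $\Psi$. Hence the homotopy avoids $\Psi$ on the boundary, and $\psi_m$ has the same degree over $\Psi$ as $\psi$. That degree is $\pm1$, by the proof of Theorem \ref{thm:two} with $R=\pi/\sqrt2$.
\end{proof}

These results concern the states that the ansatz can represent. They do not guarantee that a given classical optimizer finds the minimum. For three or more electrons, Theorem \ref{thm:all} uses excitations of all ranks and gives no bound on the amplitudes. In that case we have not determined whether the nowhere dense set of states missed by a single exponential is empty, or whether it has measure zero. The question of \cite{ECS} is thus settled for the variational energy of every molecule and for every real two-electron state, while the representation of every individual state remains open for more electrons.

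\end{document}
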